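\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{hyp}{Lattice hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\wpk}{\tilde W_{p,k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\ee}{\mathbf e}
\newcommand{\1}{\mathbf 1}

\title{Estimating Wasserstein distances with low-dimensional structure\\ is no harder than testing}
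\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wasserstein projection pursuit avoids the curse of dimensionality whenever the distance between two measures on $\R^d$ is attained by a low-dimensional projection. Niles-Weed and Rigollet conjectured that no computationally efficient estimator can do the same. We prove that matching the guarantee of projection pursuit, over all subgaussian pairs, is equivalent under polynomial-time reductions to a two-sample test: deciding whether two measures are equal or differ along some line. As a consequence, every fixed accuracy is attainable in time polynomial in $d$, and there is a linear-time estimator with rate $n^{-(1-o(1))(\log_2 d)/d}$. This is faster than $n^{-1/d}$ and faster than any statistical query algorithm, so the strong form of the conjecture is false. If lattice problems are exponentially hard, its weak form is true, and our rates are optimal up to constants in the exponent for $d^{\log d}\le n\le 2^{\mathrm{poly}(d)}$.

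\medskip
\noindent\emph{Keywords:} Wasserstein distance; projection pursuit; computational-statistical gaps.
\end{abstract}

\section{Introduction}

Wasserstein distances are a standard way to compare distributions in statistics, machine learning and the sciences \cite{CNR}. They are also hard to estimate. From $n$ observations in $\R^d$, with $d>2p$, the best possible rate for the distance $W_p$ is $n^{-1/d}$, up to logarithmic factors \cite{NR}.

Faster rates require structure. In the \emph{spiked transport model} of Niles-Weed and Rigollet \cite{NR}, the two measures differ only along an unknown subspace of dimension $k\ll d$. Their distance then equals $\wpk$, the largest distance between $k$-dimensional projections. Wasserstein projection pursuit (WPP) evaluates $\wpk$ on the empirical measures. For any pair, spiked or not, it satisfies an oracle inequality
\begin{equation}\label{eq:oracle}
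|\hat W-W_p(\mu,\nu)|\le \big(W_p(\mu,\nu)-\wpk(\mu,\nu)\big)+\ep .
\end{equation}
Under suitable concentration assumptions, $\ep$ is of order $n^{-1/\max(k,2p)}+\sqrt{d/n}$, up to logarithms.

The difficulty is computational. A search over all subspaces takes time $\ep^{-\Theta(d)}$, as does the plug-in estimator. Local search \cite{Lin} is only guaranteed to find stationary points. The convex relaxation of \cite{PC} is within a factor $\sqrt{d/k}$ of the full distance, and inherits its slow convergence. On the strength of a statistical query (SQ) lower bound, it was conjectured in \cite{NR} that every efficient estimator is subject to the curse of dimensionality.

For fixed $d$, exhaustive search is polynomial in $n$, so the conjecture is about algorithms whose exponent does not grow with $d$. It has two natural readings. The \emph{strong} form says that such algorithms cannot beat the rate $n^{-O(1/d)}$. The \emph{weak} form says that accuracy $1/\mathrm{poly}(d)$ requires time exponential in $d$.

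Our main result identifies the source of the difficulty. We show that achieving \eqref{eq:oracle} is no harder, up to polynomial factors, than \emph{testing} whether $\mu=\nu$ or the two measures differ along some line. The test need not find the line, and it may behave arbitrarily on pairs that are close but unequal. We nevertheless obtain from it the value of the distance to high precision. The reduction is unconditional, and it uses neither independence nor smoothness. By contrast, without structure, testing in Wasserstein distance requires polynomially fewer samples than estimation \cite{DoBa,NR}.

The reduction turns tests into estimators. A moment test yields an estimator that runs in time polynomial in $d$ for each fixed $\ep$. A collision test yields a linear-time estimator with rate $n^{-(1-o(1))(\log_2d)/d}$, which disproves the strong form of the conjecture. We complement these bounds with a reduction from worst-case lattice problems, which proves the weak form under a standard hypothesis.

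Earlier evidence for the conjecture comes from non-Gaussian component analysis. The SQ bound of \cite{NR} builds on \cite{DKS}. The ``Gaussian pancakes'' of \cite{BRST,GVV} form spiked pairs with the Gaussian, so those works rule out time $\mathrm{poly}(d,1/\ep)$ under lattice assumptions. On the algorithmic side, lattice basis reduction beats SQ bounds for nearly noiseless instances \cite{DK,ZSWB}, and moment methods learn multi-index models in time polynomial in $d$ at fixed accuracy (see \cite{DIKR} and its references). To our knowledge, no algorithm was known to achieve \eqref{eq:oracle} in time $\ep^{-o(d)}$, even for spiked pairs.

Several of our tools are borrowed. The collision test adapts the algorithm of Blum, Kalai and Wasserman \cite{BKW}, which Kalai, Mansour and Verbin \cite{KMV} showed to be useful under arbitrary distributions. The reduction uses boosting against distinguishers \cite{TTV}, entropic smoothing \cite{Cut}, simulation of a channel by rejection sampling \cite{HJMR}, and the determinant argument for linear bandits \cite{DHK}. The lattice bound uses ideas from \cite{Reg,BLPRS,GINX,BRST}. An analogous optimality result for the algorithm of \cite{BKW} is known for average-case $k$-SUM \cite{BSV}.

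Sections~\ref{sec:model} and~\ref{sec:main} describe the setting and the results. Section~\ref{sec:plans} shows how a test can be used to construct an approximate transport plan, and Section~\ref{sec:reduction} contains the reduction. We derive the upper bounds in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The remaining proofs are in the appendices.

\medskip
\noindent{\sc Notation.}
The Euclidean norm is $\|\cdot\|$, and $P_\cE$ is the orthogonal projection onto a subspace $\cE$. The exponent $p\ge1$ and the integer $k\ge1$ are fixed, and $d>k$. Constants $c,C$ and the notation $O(\cdot)$ may depend on $p$ and $k$, but never on $d$, $n$ or $\ep$.

\section{Model and methods}\label{sec:model}

\subsection{Low-dimensional structure}

Let $W_p(\mu,\nu)=\min(\E\|X-Y\|^p)^{1/p}$, where the minimum is over couplings of $\mu$ and $\nu$, and let
\[
\wpk(\mu,\nu)=\max_{\dim\cU=k}W_p\big((P_\cU)_\sharp\mu,(P_\cU)_\sharp\nu\big)\le W_p(\mu,\nu).
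\]
We work with the class $\cG_d$ of subgaussian probability measures, those for which $\int e^{\ip\theta x^2}\,d\mu\le2$ for every unit vector $\theta$. After rescaling, it contains the measures with bounded mean that satisfy the transport inequalities assumed in \cite{NR}.

A pair is \emph{spiked} if its members are the laws of $X^{(1)}+Z$ and $X^{(2)}+Z$, where $X^{(1)},X^{(2)}$ lie in a $k$-dimensional subspace $\cU$ and $Z\in\cU^\perp$ is independent of them. For such pairs the first term of \eqref{eq:oracle} vanishes. When $p=2$, it also vanishes if $\mu$ is arbitrary and the optimal map has the form $x\mapsto P_{\cU^\perp}x+T(P_\cU x)$ with $T$ taking values in $\cU$, as in \cite{DNP}. In the relaxed model of \cite{NR}, where the two measures have different components $Z^{(1)}$ and $Z^{(2)}$, it is at most the distance between these components.

\subsection{Estimators and tests}

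Algorithms draw independent observations from $\mu$ and $\nu$. Running time therefore also bounds sample size.

\begin{defin}
An estimator is \emph{$\ep$-accurate} if, for all $\mu,\nu\in\cG_d$, it satisfies \eqref{eq:oracle} with probability at least $2/3$. An \emph{$\ep$-test} is an algorithm that, for $\mu,\nu\in\cG_d$ and with probability at least $2/3$, returns $0$ if $\mu=\nu$ and returns $1$ if $\tilde W_{1,1}(\mu,\nu)\ge\ep$.
\end{defin}

We describe algorithms through arithmetic operations on real numbers and, as is customary, neglect round-off. The lower bounds apply to any algorithm that accesses the observations through their binary digits.

\subsection{Transport through hubs}

Under an optimal coupling, $X\sim\mu$ and $Y\sim\nu$ can each travel half of their distance and meet at a common point, which we call a \emph{hub}. Conversely, any way of moving $\mu$ and $\nu$ to hubs with the same law gives an upper bound on $W_p$. We ask only that the two laws of the hubs be \emph{indistinguishable by the test}. The cost of such a move still bounds $\wpk$ from above, and its optimum is still at most $W_p$.

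To make the optimization tractable, we offer each observation a menu of polynomially many hubs. A menu this short can represent displacements exactly only within a known $k$-dimensional subspace $\cV$. In the other directions it has constant relative precision, and we price those directions optimistically. If the resulting plan gains little from the optimism, its price is a good estimate. Otherwise, its displacements reveal how to improve $\cV$.

\section{Main results}\label{sec:main}

\subsection{Estimation is equivalent to testing}

\begin{theorem}\label{thm:equiv}
There is a constant $C$ such that the following holds for all $d>k$ and $\ep\in(0,1/4]$. An $\ep^C$-test with running time $T$ yields an $\ep$-accurate estimator with running time $(dT/\ep)^C$. Conversely, an $\ep/3$-accurate estimator yields an $\ep$-test with the same running time.
\end{theorem}

In particular, the guarantee of WPP can be met in time $\mathrm{poly}(d,1/\ep)$ if and only if there is a test with such a running time. The answer is the same for all $p$ and $k$.

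\subsection{Rates of efficient estimators}

\begin{theorem}\label{thm:upper}
For all $d\ge C$ and $\ep\in(0,1/4]$, there is an $\ep$-accurate estimator with running time at most
\[
\min\Big\{d^{\,C\ep^{-2}\log^5(1/\ep)},\ C^d\,\ep^{-(1+\kappa_d)\,d/\log_2d}\Big\},\qquad \kappa_d=C\,\frac{\log\log d}{\log d}.
\]
Consequently, there is an estimator that uses at most $n$ observations, runs in time $O(n)$, and satisfies, for all $\mu,\nu\in\cG_d$,
\[
\E|\hat W-W_p(\mu,\nu)|\le W_p(\mu,\nu)-\wpk(\mu,\nu)+d^{C}\,n^{-\frac{\log_2d}{(1+\kappa_d)d}} .
\]
\end{theorem}

In the spiked transport model, the exponent of the plug-in rate is thus multiplied by a factor that tends to infinity with $d$. The constants are large, and we do not propose this estimator for practical use.

\subsection{Lower bounds}

An SQ algorithm accesses $\mu$ and $\nu$ through an oracle $\mathrm{VSTAT}(t)$, where $t$ plays the role of a sample size \cite{FGRVX}. The oracle returns expectations of $[0,1]$-valued functions, and errors up to $1/t$ are always permitted. For such algorithms, the strong form of the conjecture is correct.

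\begin{theorem}\label{thm:sq}
Let $d\ge C$ and $\ep\le d^{-C}$. If an SQ algorithm makes $Q$ queries to $\mathrm{VSTAT}(t)$ and is $\ep$-accurate on spiked pairs, then $Qt^2\ge\ep^{-d/2}$.
\end{theorem}

The estimator of Theorem~\ref{thm:upper} therefore outperforms all SQ algorithms. It does so even on pairs whose likelihood ratio lies in $[1/2,3/2]$.

For general algorithms we need an assumption. Write $\lambda_1(\Lambda)$ for the length of a shortest nonzero vector of a lattice $\Lambda\subset\R^m$. In \emph{bounded distance decoding}, the input is a basis of $\Lambda$ and a point within distance $\lambda_1(\Lambda)/\sqrt m$ of $\Lambda$, both of polynomial bit length. The task is to find the closest lattice vector.

\begin{hyp}
There is $c_0>0$ such that, for all large $m$, every randomized algorithm (possibly depending on $m$) that solves bounded distance decoding with probability $2/3$ has worst-case running time at least $2^{c_0m}$.
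\end{hyp}

By \cite{LM}, this follows from the exponential hardness of approximating $\lambda_1$ within a factor $m$, a common assumption in cryptography \cite{ABB}. We allow constants in the next two statements to depend on the constants in the hypothesis.

\begin{theorem}\label{thm:lattice}
Assume the lattice hypothesis. Let $d\ge C$, $\ep\le d^{-C}$ and $h=d\log(1/\ep)$. If an estimator with running time $T$ is $\ep$-accurate on spiked pairs, then $\log(T/\ep)\ge c\,h/\log h$.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this shows that the time required is $\ep^{-\Theta(d/\log d)}$ when $e^{-\mathrm{poly}(d)}\le\ep\le d^{-C}$. In particular it is $2^{\Theta(d)}$ when $\ep=d^{-C}$. More generally, we obtain the following tradeoff.

\begin{corollary}\label{cor:phase}
Assume the lattice hypothesis and fix $b\ge1$. Let $\ep^*(n,d)$ be the best accuracy attainable in time $n$, either on spiked pairs or on all pairs. For $d$ large and $d^{\log d}\le n\le2^{d^b}$,
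\[
\log\frac1{\ep^*(n,d)}\asymp\log\log n+\frac{\log d}{d}\,\log n ,
\]
where the implicit constants may also depend on $b$.
\end{corollary}

For fixed $d$ and $n\to\infty$, Theorem~\ref{thm:upper} still applies, but Theorem~\ref{thm:lattice} does not match it.

\section{Balanced plans}\label{sec:plans}

We encode a pair $(\mu,\nu)$ by a uniform sign $\sigma$ and a vector $X$ whose law is $\mu$ given $\sigma=1$ and $\nu$ given $\sigma=-1$. Set
\[
\Phi_R(\sigma,X)=\max_{\|\xi\|\le R}\big|\E\,\sigma e^{i\ip\xi X}\big| .
\]
Tests will be used through the following notion.

\begin{defin}
An \emph{$(R,\rho)$-distinguisher with advantage $\zeta\in(0,1]$} is a randomized algorithm that, given observations from $\mu,\nu\in\cG_d$, returns a function $\psi:\R^d\to[-1,1]$ such that
\[
\E\big|\E[\sigma\psi(X)\mid\psi]\big|\ge\zeta\qquad\text{whenever }\Phi_R(\sigma,X)\ge\rho .
\]
Its \emph{cost} is the product of its running time and the time needed to evaluate $\psi$.
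\end{defin}

\begin{defin}
A \emph{menu} is a random list $(H_j,\pi_j)_{j\le N}$ of hubs $H_j\in\R^d$ and prices $\pi_j\in[0,B]$, generated from $X$ and independent randomness. A \emph{plan} is a randomized rule that selects an item $(H,\pi)$ given $\sigma$, $X$ and the menu. Its \emph{price} is $\E\pi$. It is \emph{balanced} if $H$ is independent of $\sigma$.
\end{defin}

The next proposition competes with every balanced plan, without any access to that plan.

\begin{proposition}\label{prop:boost}
Let $N\ge2$, $\tau\in(0,1)$ and $\rho=\tau^2/(2B+2)$. Suppose that some balanced plan has price $\pi^*$ and that, under every plan, the laws of $H/s$ given $\sigma$ belong to $\cG_d$. Given an $(sR,\rho)$-distinguisher with advantage $\zeta$ and cost $T$, there is a plan such that
\[
\E\pi\le\pi^*+\tau\qquad\text{and}\qquad\Phi_R(\sigma,H)\le\tau .
\]
It can be sampled in time $T$ times a polynomial in $d,N,B,1/\tau,1/\zeta$ and the time needed to generate a menu.
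\end{proposition}

\begin{proof}
Let $\eta=\tau/(6\log N)$. For bounded $f:\R^d\to\R$, the \emph{Gibbs plan} of $f$ selects item $j$ with probability proportional to $\exp(-(\pi_j+\sigma f(H_j))/\eta)$. Write $\E_f$ for expectation under this plan, and set
\[
D(f)=-\eta\,\E\log\sum_{j\le N}\exp\big(-(\pi_j+\sigma f(H_j))/\eta\big).
\]
Since $\E\sigma f(H)=0$ under a balanced plan, $D(f)\le\E\min_j(\pi_j+\sigma f(H_j))\le\pi^*$. Also $D(0)\ge-\tau/6$. The entropy of the selected index is at most $\log N$, so
\begin{equation}\label{eq:gibbs}
\E_f[\pi+\sigma f(H)]\le D(f)+\tau/6\le\pi^*+\tau/6 .
\end{equation}
Finally, Hoeffding's lemma gives, for bounded $u$,
\begin{equation}\label{eq:smooth}
D(f+u)\ge D(f)+\E_f[\sigma u(H)]-\|u\|_\infty^2/(2\eta).
\end{equation}

Put $K=(B+1)/\tau$, $F=K/\zeta^2$, $\alpha=\eta\tau/(12F^2)$ and $J=\lceil6(B+1)/(\alpha\tau)\rceil$. Start from $f_0=0$. Given $f_t$, let $\Pi_t$ be the price of its Gibbs plan and $\Phi_t$ the value of $\Phi_R(\sigma,H)$ under that plan. Run the distinguisher on rescaled hubs from this plan to obtain a function $\psi$ of $H$. Draw one more sample $(\sigma',H')$, and set
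\[
\psi_t=\sigma'\psi(H')\,\psi,\qquad f_{t+1}=(1-\alpha)f_t+\alpha F\psi_t .
\]
Then $\|f_t\|_\infty\le F$ for all $t$. Conditionally on $f_t$, the mean of $\E_{f_t}[\sigma\psi_t(H)]$ equals the mean of $(\E_{f_t}[\sigma\psi(H)])^2$. It is therefore at least $\zeta^2\1\{\Phi_t\ge\rho\}\ge\zeta^2(\Phi_t-\rho)$. By \eqref{eq:smooth} and \eqref{eq:gibbs},
\[
\alpha^{-1}\,\E[D(f_{t+1})-D(f_t)]\ge K(\E\Phi_t-\rho)+\E\Pi_t-\pi^*-\tau/6-2\alpha F^2/\eta .
\]
Here $2\alpha F^2/\eta=\tau/6$ and $K\rho=\tau/2$. The average of the left side over $t<J$ is at most $(B+1)/(\alpha J)\le\tau/6$. Hence
\begin{equation}\label{eq:average}
\frac1J\sum_{t<J}\big(K\,\E\Phi_t+\E\Pi_t\big)\le\pi^*+\tau .
\end{equation}

The required plan draws $t<J$ uniformly, constructs $f_t$ from fresh observations, and follows its Gibbs plan. By \eqref{eq:average}, its price is at most $\pi^*+\tau$, and $\Phi_R(\sigma,H)\le(B+1)/K=\tau$. Each sample used by the distinguisher requires one menu and at most $NJ$ evaluations of earlier functions $\psi$, which gives the running time.
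\end{proof}

\section{From distinguishing to estimating}\label{sec:reduction}

Theorems~\ref{thm:equiv} and~\ref{thm:upper} both follow from the next result.

\begin{theorem}\label{thm:reduction}
Let $\ep\in(0,1/4]$. Given a $(C\ep^{-1}\log^2(1/\ep),\,\ep^C)$-distinguisher with advantage $\zeta$ and cost $T$, one can compute in time $T\,(d/(\zeta\ep))^C$ an estimator that, for all $\mu,\nu\in\cG_d$, satisfies \eqref{eq:oracle} with probability at least $1-\ep^2$, and also in expectation.
\end{theorem}

It suffices to obtain an error term $C\ep$ for all $\ep$ below a constant depending on $p$ and $k$, and we assume throughout this section that $\ep$ is that small. Write $W=W_p(\mu,\nu)$ and $\tilde W=\wpk(\mu,\nu)\le C$, and let $\cU$ be a subspace attaining $\tilde W$. The parameters are
\begin{gather*}
\beta=2^{-k-5},\qquad\delta=\frac{\beta}{44pk},\qquad\tau=\ep^{4k+4p},\qquad R=\frac{\log(1/\ep)}{\ep},\\
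A^2=\frac4\delta\log\frac1\tau,\qquad M=\big\lceil2e^{A^2/2+2A}\big\rceil,\qquad L=C_1\sqrt{\log(1/\tau)} .
\end{gather*}
The constant $C_1$ is chosen so that $\p(\|P_\cE X\|>L/4)\le\tau^2$ whenever $\dim\cE\le2k+1$. Note that $M=\ep^{-O(1)}$.

\subsection{The menu}

Fix a $k$-dimensional subspace $\cV$ and a cubic lattice $\Gamma\subset\cV$ of mesh $\tau$. Let $\bar X$ be obtained from $X$ by rounding $P_\cV X$ to $\Gamma$. Draw independent standard Gaussian vectors $g_1,\dots,g_M$ in $\cV^\perp$.

The menu has one item for each $v\in\Gamma$, each $r\in\{\tau,2\tau,\dots\}$ with $\|v\|^2+r^2\le L^2$, and each $j\le M$. To this item we attach
\[
z=v+\frac rA\,g_j,\qquad\ell^2=\|v\|^2+r^2,\qquad\bar\ell^{\,2}=\|v\|^2+(1+\delta)^2r^2 .
\]
There is also a \emph{default item}, with $z=-2\bar X$, $\ell=\bar\ell=L$ and $r=0$. In all cases the hub is $H=\bar X+z/2$ and the price is $\ell^p$. The menu has $\ep^{-O(1)}$ items.

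The price can be far smaller than $\|z\|^p$, because $\|g_j\|$ is of order $\sqrt d$. The next two lemmas show that it is nonetheless the right price. The menu can simulate any displacement of length $\ell$, while its displacements have length at most $\bar\ell$ in any fixed low-dimensional projection.

\begin{lemma}\label{lem:balanced}
There is a balanced plan with price at most $(W+\ep)^p-\tau$.
\end{lemma}

\begin{proof}
Given $(\sigma,X)$, draw a partner so that $(X_+,X_-)$ is an optimal coupling of $\mu$ and $\nu$, independent of $\sigma$, with $X=X_\sigma$. Write $\bar X_--\bar X_+=v+w$ with $v\in\Gamma$ and $w\in\cV^\perp$. Let $r$ be the least positive multiple of $\tau$ with $r\ge\|w\|$. If $\|v\|^2+r^2>L^2$, select the default item.

Otherwise, put $a=Aw/r$, so that $\|a\|\le A$. Let $e$ be a standard Gaussian vector in $\cV^\perp$ conditioned on $|\ip ea|\le A$, an event of probability at least $1/2$. With respect to the standard Gaussian, the law of $\sigma a+e$ has a density bounded by $m_0=2e^{A^2/2+A}$. Accept each $g_j$ independently with probability equal to this density divided by $m_0$. Select the item $(\sigma v,r,j)$ for the first accepted $j$, or the default item if there is none.

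For either value of $\sigma$, the probability that nothing is accepted is $(1-1/m_0)^M\le\exp(-e^A)\le\tau$, and the hub is then $0$. Given that some $g_j$ is accepted, the hub has the law of
\[
\bar X_\sigma+\frac12\Big(\sigma v+\frac rA(\sigma a+e)\Big)=\frac{\bar X_++\bar X_-}2+\frac r{2A}\,e .
\]
This does not depend on $\sigma$, so the plan is balanced. Since $(\|v\|^2+r^2)^{1/2}\le\|X_+-X_-\|+\ep/2$, its price is at most $(W+\ep/2)^p+L^p\tau\le(W+\ep)^p-\tau$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\cE\supseteq\cV$ be a fixed subspace of dimension at most $2k+1$, and let $Z_\cE$ be the maximum of $\|P_\cE z\|/\bar\ell$ over the menu. Then $\p(Z_\cE>1)\le2\tau^2$ and $\E\exp(cZ_\cE^2)\le2$.
\end{lemma}

\begin{proof}
For the default item, the ratio is $2\|P_\cE\bar X\|/L$, and we use the choice of $L$. For the other items, $\|P_\cE z\|^2=\|v\|^2+r^2\|P_\cE g_j\|^2/A^2$. Gaussian concentration gives
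\[
\p\Big(\max_j\|P_\cE g_j\|>\sqrt{k+1}+x\Big)\le Me^{-x^2/2}.
\]
At $x=(1+\delta)A-\sqrt{k+1}$, the right side is at most $e^{-\delta A^2+CA}\le\tau^2$. The second claim follows from the same bound, since $\log M\le A^2$.
\end{proof}

For a unit vector $\theta$, every hub satisfies $|\ip\theta H|\le|\ip\theta{\bar X}|+LZ_{\cV+\R\theta}$. Thus, under any plan, the laws of $H/(CL)$ given $\sigma$ belong to $\cG_d$. Proposition~\ref{prop:boost} and Lemma~\ref{lem:balanced} now provide a plan, which we can sample, such that
\begin{equation}\label{eq:plan}
\E\ell^p\le W_+^p,\qquad\Phi_R(\sigma,H)\le\tau,\qquad\text{where }W_+=W+\ep .
\end{equation}

\subsection{One round}

For the plan in \eqref{eq:plan}, define
\[
U=\E\,\bar\ell^{\,p},\qquad S=\E\big[\bar\ell^{\,p-2}zz^\top\big].
\]
Let $\hat S$ be a positive semidefinite estimate of $S$. Let $\hat\theta\in\cV^\perp$ be a unit vector maximizing $\lambda=\hat\theta^\top\hat S\hat\theta$, and set
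\begin{equation}\label{eq:y}
y=\hat S\hat\theta/\lambda,
\end{equation}
with $y=0$ if $\lambda=0$. Either $U$ is a good estimate of $W^p$, or $y$ is far from $\cV$ and close to $\cU$.

\begin{proposition}\label{prop:round}
Let $W_-=(\tilde W-C_2\ep)_+$ for a suitable constant $C_2$, and let $\gamma=W_+^p-W_-^p\ge\ep^p$. Then $U\ge W_-^p-\ep^p/4$. Moreover, if $U>W_+^p+\gamma/2$ and $\op{\hat S-S}\le\ep^p/4$, then
\[
\|P_{\cV^\perp}y\|\ge1,\qquad\|P_{\cU^\perp}y\|^2\le\beta,\qquad\|y\|\le\ep^{-p}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:plan} and Lemma~\ref{lem:fourier} in the appendix, the laws of $P_\cU H$ given $\sigma=\pm1$ are within $C\ep$ of each other in $W_p$. Since $H=\bar X+z/2$, the triangle inequality and Jensen's inequality give
\[
\tilde W\le C_2\ep+\frac12\sum_{\pm}\E\big[\|P_\cU z\|^p\mid\sigma=\pm1\big]^{1/p}\le C_2\ep+\big(\E\|P_\cU z\|^p\big)^{1/p}.
\]
That is, $\E\|P_\cU z\|^p\ge W_-^p$.

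We use the elementary inequalities
\begin{equation}\label{eq:elem}
\tfrac12\,a^{p-2}(a^2-b^2)\le a^p-b^p\le p\,a^{p-2}(a^2-b^2),\qquad0\le b\le a .
\end{equation}
Put $\Omega=\E[\bar\ell^{\,p-2}r^2]$. As $\bar\ell^{\,2}-\ell^2\le3\delta r^2$, we obtain from \eqref{eq:plan} that
\begin{equation}\label{eq:U}
U\le W_+^p+3p\delta\,\Omega .
\end{equation}

Fix a unit vector $\theta\perp\cU$, and let $\cE=\cU+\cV+\R\theta$. Let $\cE'$ be the orthogonal complement of $\cV$ in $\cU+\cV$, so that $\dim\cE'\le k$. Consider the event $\{Z_\cE\le1\}$. By Lemma~\ref{lem:proj} and the Cauchy--Schwarz inequality, its complement contributes at most $CL^p\tau=o(\ep^p)$ to the mean of each of $\bar\ell^{\,p}$, $\|P_\cU z\|^p$ and $\bar\ell^{\,p-2}\|P_\cE z\|^2$. On the event itself, $\Delta=\bar\ell^{\,2}-\|P_\cU z\|^2$ satisfies
\[
\Delta\ge\ip\theta z^2\ge0\qquad\text{and}\qquad\Delta\ge r^2-\|P_{\cE'}z\|^2 .
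\]
The first inequality holds because $\|P_\cU z\|^2+\ip\theta z^2\le\|P_\cE z\|^2$. The second is trivial for the default item, and for the others it follows from $\|P_\cU z\|^2\le\|v\|^2+\|P_{\cE'}z\|^2$.

By \eqref{eq:elem}, $0\le\bar\ell^{\,p-2}\Delta\le2(\bar\ell^{\,p}-\|P_\cU z\|^p)$ on this event. Taking expectations gives $U\ge W_-^p-\ep^p/4$, and also
\begin{equation}\label{eq:key}
\max\big\{\theta^\top S\theta,\ \Omega-\operatorname{tr}(P_{\cE'}S)\big\}\le2(U-W_-^p)+\ep^p/4 .
\end{equation}

Now suppose that $U>W_+^p+\gamma/2$. By \eqref{eq:U}, $\ep^p\le\gamma<6p\delta\Omega$, and so $U-W_-^p\le9p\delta\Omega$. The right side of \eqref{eq:key} is then at most $20p\delta\Omega$, and $\op{\hat S-S}\le2p\delta\Omega$. Since $\theta$ was arbitrary and $\cE'\subseteq\cV^\perp$,
\[
\op{P_{\cU^\perp}\hat SP_{\cU^\perp}}\le22p\delta\,\Omega,\qquad
\lambda\ge\frac{(1-20p\delta)\Omega}k-2p\delta\Omega\ge\frac\Omega{2k}\ge\ep^p .
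\]
We have $\ip y{\hat\theta}=1$, which proves the first bound on $y$. By the Cauchy--Schwarz inequality, $yy^\top\preceq\hat S/\lambda$. This gives $\|P_{\cU^\perp}y\|^2\le44pk\delta=\beta$. It also gives $\|y\|^2\le CL^p\ep^{-p}\le\ep^{-2p}$, because $\op S\le CL^p$ by Lemma~\ref{lem:proj}.
\end{proof}

\subsection{The estimator}

Set $\Sigma_0=0$. For $t=0,\dots,J$, where $J=\lceil C\log(1/\ep)\rceil$, do the following.
\begin{enumerate}
\item Let $\cV_t$ be spanned by $k$ leading eigenvectors of $\Sigma_t$.
\item Draw $(d/\ep)^C$ independent samples from the plan \eqref{eq:plan} for $\cV=\cV_t$, and compute the empirical versions $\hat U_t$ and $\hat S_t$ of its parameters $U_t$ and $S_t$.
\item Define $y_t$ by \eqref{eq:y}, and set $\Sigma_{t+1}=\frac12\Sigma_t+\beta^{-1}y_ty_t^\top$.
\end{enumerate}
The estimator is $\hat W=(\min_t\hat U_t)^{1/p}$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
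The running time follows from Proposition~\ref{prop:boost}. By Lemma~\ref{lem:proj}, the entries of $\bar\ell^{\,p-2}zz^\top$ have second moments at most $CL^{2p}$. Chebyshev's inequality shows that, with probability at least $1-\ep^2$, all the errors $|\hat U_t-U_t|$ and $\op{\hat S_t-S_t}$ are at most $\ep^p/4$. We work on this event.

We claim that $U_t\le W_+^p+\gamma/2$ for some $t$. If not, Proposition~\ref{prop:round} applies in every round. By induction, $\operatorname{tr}(P_{\cU^\perp}\Sigma_t)\le2$ and $\op{\Sigma_t}\le C\ep^{-2p}$. The eigenvalues of $\Sigma_t$ other than the $k$ largest therefore sum to at most $2$. It follows that
\[
\det(I+\Sigma_t)\le C\ep^{-2pk},\qquad\det(I+\Sigma_t/2)\ge2^{-k}e^{-2}\det(I+\Sigma_t),
\]
and that $(I+\Sigma_t/2)^{-1}\succeq\frac12P_{\cV_t^\perp}$. Hence
\[
\det(I+\Sigma_{t+1})=\det(I+\Sigma_t/2)\Big(1+\frac{y_t^\top(I+\Sigma_t/2)^{-1}y_t}\beta\Big)
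\ge\frac{2^{-k}e^{-2}}{2\beta}\det(I+\Sigma_t)\ge2\det(I+\Sigma_t).
\]
Thus $2^J\le C\ep^{-2pk}$, which contradicts the choice of $J$ and proves the claim.

The lower bound in Proposition~\ref{prop:round} holds in every round. Combining it with the claim and the convexity of $x\mapsto x^p$, we get
\[
W_-^p-\ep^p/2\le\hat W^p\le W_+^p+\gamma=2W_+^p-W_-^p\le(2W_+-W_-)^p .
\]
Therefore $|\hat W-W|\le W-\tilde W+C\ep$. Off the good event we still have $0\le\hat W\le2L$, so that $|\hat W-W|\le W-\tilde W+CL$. This gives the bound in expectation.
\end{proof}

\section{Upper bounds}\label{sec:upper}

It remains to construct distinguishers. We begin with an arbitrary test.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $x\mapsto e^{i\ip\xi x}$ is a $\|\xi\|$-Lipschitz function of a one-dimensional projection, $\Phi_R\ge\rho$ implies $\tilde W_{1,1}(\mu,\nu)\ge2\rho/R$. Consider a $(2\rho/R)$-test with running time $T$, which uses at most $T$ observations from each measure. Fix its coins at random and draw its second sample from $\nu$. Choose $j\le T$ uniformly, and fill the first sample with $j-1$ observations from $\mu$, then a point $x$, then $T-j$ observations from $\nu$. Let $\psi(x)$ be the output.

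The resulting sum over $j$ telescopes. Thus $\E\sigma\psi(X)$ equals $1/(2T)$ times the difference between the probabilities of returning $1$ on $(\mu,\nu)$ and on $(\nu,\nu)$. We have obtained an $(R,\rho)$-distinguisher with advantage $1/(6T)$, and Theorem~\ref{thm:reduction} applies.

Conversely, an $\ep/3$-accurate estimator is, with probability $2/3$, at most $\ep/3$ if $\mu=\nu$ and at least $2\ep/3$ if $\tilde W_{1,1}(\mu,\nu)\ge\ep$.
\end{proof}

For the next two propositions, let $R\ge1$, $\rho\le1/2$ and $D=\sqrt{\log(4d/\rho)}$, so that $\p(\|X\|_\infty>D)\le\rho/2$. We replace $(\sigma,X)$ by $(0,0)$ when $\|X\|_\infty>D$, call the new label $Y$, and take $\psi=0$ outside $[-D,D]^d$. If $\Phi_R\ge\rho$, then
\begin{equation}\label{eq:heavy}
\big|\E\,Ye^{i\ip\xi X}\big|\ge\rho/2\qquad\text{for some }\|\xi\|\le R .
\end{equation}

\begin{proposition}\label{prop:moment}
Let $m=\lceil C(R^2+\log(1/\rho))\rceil$. There is an $(R,\rho)$-distinguisher with advantage $(dR/\rho)^{-Cm}$ and cost $(dm/\rho)^{O(1)}$.
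\end{proposition}

\begin{proof}
Replace the exponential in \eqref{eq:heavy} by its Taylor polynomial of degree $m-1$. The error is at most $\E|\ip\xi X|^m/m!\le(CR^2/m)^{m/2}\le\rho/4$. Expanding the powers of $\ip\xi X$, we find a monomial of degree less than $m$ in $X/D$ whose correlation with $Y$ is at least $\rho(dRD)^{-m}/(4e)$ in absolute value. Let $\psi(x)$ be a product of $m$ factors, each chosen uniformly from $\{1,x_1/D,\dots,x_d/D\}$. It equals that monomial with probability at least $(d+1)^{-m}$.
\end{proof}

The second distinguisher cancels blocks of coordinates by subtracting observations that collide on them, following \cite{BKW,KMV}.

\begin{proposition}\label{prop:bkw}
Let $1\le a\le d$ be an integer and $Q=(2^{a+2}DR)^{\lceil d/a\rceil}$. There is an $(R,\rho)$-distinguisher with advantage $\zeta=\frac12(\rho/4)^{2^a}$ and cost $2^aQ\zeta^{-1}(d\log Q)^{O(1)}$.
\end{proposition}

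\begin{proof}
Split the coordinates into $a$ blocks of size at most $\lceil d/a\rceil$. Draw $u$ uniformly from $[0,1]^d$, and set $z_0(x)=\lfloor Rx+u\rfloor\in\Z^d$ and $\psi_0=1$.

For $j=1,\dots,a$, call the restriction of $z_{j-1}(x)$ to block $j$ the \emph{key} of $x$. Draw $n_0=\lceil2^aQ/\zeta\rceil$ fresh observations, and store the first one seen with each key. If $(X',Y')$ is stored under the key of $x$, define
\[
z_j(x)=z_{j-1}(x)-z_{j-1}(X'),\qquad\psi_j(x)=\psi_{j-1}(x)\,\psi_{j-1}(X')\,Y' .
\]
If nothing is stored, put $z_j(x)=0$ and $\psi_j(x)=0$. By induction, $z_j$ vanishes on the first $j$ blocks and $\|z_j\|_\infty\le2^j(DR+1)$. There are thus at most $Q$ keys at each stage. We return $\psi=\psi_a$, which can be evaluated with $a$ table lookups.

Take $\xi$ as in \eqref{eq:heavy} and put $\theta=\xi/R$. Let $F_j$ be the mean of $Y\psi_j(X)e^{i\ip\theta{z_j(X)}}$ over a fresh observation, given $u$ and the first $j$ tables. For every $x$, the vector $Rx+u-z_0(x)$ is uniform on $[0,1]^d$. Hence
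\[
\E|F_0|\ge\big|\E\,e^{-i\ip\theta u}F_0\big|\ge\frac\rho2\prod_{l\le d}\frac{\sin(\theta_l/2)}{\theta_l/2}\ge\frac\rho4 .
\]
Now condition on the first $j-1$ stages. Let $q_b$ be the probability of key $b$, and let $m_b$ be the conditional mean of $Y\psi_{j-1}(X)e^{i\ip\theta{z_{j-1}(X)}}$ given that key. The conditional expectation of $F_j$ is
\[
\sum_bq_b\big(1-(1-q_b)^{n_0}\big)|m_b|^2\ge|F_{j-1}|^2-Q/n_0 ,
\]
by Jensen's inequality and the bound $q(1-q)^{n_0}\le1/n_0$. It follows that $\E F_j\ge(\E|F_{j-1}|)^2-2^{-a}\zeta$, and by induction
\[
\E F_j\ge(\rho/4)^{2^j}-(2^j-1)2^{-a}\zeta .
\]
Since $z_a=0$, we conclude that $\E\,Y\psi(X)=\E F_a\ge\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:reduction}, with $R=C\ep^{-1}\log^2(1/\ep)$ and $\rho=\ep^C$. Proposition~\ref{prop:moment} gives the first bound on the running time.

For the second, use Proposition~\ref{prop:bkw} with $a=\lfloor\log_2(d/\log^2d)\rfloor$. Then $1/\zeta\le\ep^{-Cd/\log^2d}$ and $DR\le C\ep^{-1}\log^3(d/\ep)$. The inequality $\log x\le x^{1/\log d}\log d$ gives
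\[
Q\le C^d\,\ep^{-\lceil d/a\rceil-Cd/\log^2d},
\]
and $\lceil d/a\rceil=(1+O(\log\log d/\log d))\,d/\log_2d$. This proves the second bound.

The rate follows by solving for $\ep$. If the solution exceeds $1/4$, we return $\hat W=0$, whose error is $W_p-\wpk+O(1)$.
\end{proof}

\section{Computational lower bounds}\label{sec:lower}

Let $\varphi$ be the standard Gaussian density on $\R^d$. For $\|\xi\|\ge1$ and $0\le\beta\le1/2$, let $\mu_{\xi,\beta}$ be the law of $X/3$ when $X$ has density
\begin{equation}\label{eq:hard}
\varphi(x)\big(1+\beta\sin\ip\xi x\big).
\end{equation}
Write $\mu_0$ for the case $\beta=0$. These measures belong to $\cG_d$, and $(\mu_{\xi,\beta},\mu_0)$ is spiked along any $k$-dimensional subspace containing $\xi$. Integrating the $1$-Lipschitz function $\sin(3\ip\xi x)/(3\|\xi\|)$ gives
\begin{equation}\label{eq:sep}
W_p(\mu_{\xi,\beta},\mu_0)\ge\frac{\beta(1-e^{-2\|\xi\|^2})}{6\|\xi\|}\ge\frac\beta{9\|\xi\|}.
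\end{equation}
An estimator that is $\ep$-accurate on spiked pairs therefore distinguishes $\mu_{\xi,\beta}$ from $\mu_0$ whenever $\beta/\|\xi\|\ge27\ep$.

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Take $\beta=1/2$. Let $\Xi$ be the set of vectors of norm at most $1/(54\ep)$ whose coordinates are positive multiples of $d$. Then $|\Xi|\ge(c\,\ep^{-1}d^{-3/2})^d\ge10\,\ep^{-d/2}$.

In $L^2(\varphi)$, the functions $\sin\ip\xi\cdot$ with $\xi\in\Xi$ have inner products between $0$ and $\frac12e^{-\|\xi-\xi'\|^2/2}$. The rows of their Gram matrix therefore sum to at most $1$. For any query $f$ with values in $[0,1]$, it follows that
\[
\sum_{\xi\in\Xi}\Big(\int f\,d\mu_{\xi,1/2}-\int f\,d\mu_0\Big)^2\le1 .
\]
So the answer $\int f\,d\mu_0$ is admissible for all but $t^2$ of the measures $\mu_{\xi,1/2}$. Suppose that $Qt^2<|\Xi|/10$. Then, for some $\xi$, the algorithm can be given the same answers under $\mu_{\xi,1/2}$ as under $\mu_0$ with probability at least $0.9$. This is incompatible with distinguishing them with probability $2/3$.
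\end{proof}

Theorem~\ref{thm:lattice} rests on the following reduction, proved in Appendix~\ref{app:lattice}.

\begin{proposition}\label{prop:lattice}
For every $c_0>0$ there is $C_3$ with the following property. Let $m\ge d$ be large and $\ep\le m^{-C_3m/d}$. Suppose that an algorithm with running time $T\le2^m$ distinguishes $\mu_0$ from every $\mu_{\xi,\beta}$ with $\beta/\|\xi\|\ge27\ep$, with probability $2/3$. Then bounded distance decoding in dimension $m$ can be solved in time $\big(2^{c_0m/2}+(T/\ep)^{C_3}\big)m^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $m$ be the largest integer with $C_3m\log m\le h$. Then $m\asymp h/\log h$, and $m\ge d$ if $\ep\le d^{-C_3}$. By Proposition~\ref{prop:lattice} and the lattice hypothesis, either $T>2^m$ or $(T/\ep)^{C_3}\ge2^{c_0m/2}$.
\end{proof}

\appendix

\section{Proofs of lower bounds}

\subsection{Proof of Proposition~\ref{prop:lattice}}\label{app:lattice}

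Write $\Lambda^*$ for the dual of a lattice $\Lambda\subset\R^m$, and $\ee(x)=e^{2\pi ix}$. We use three known facts.
\begin{enumerate}
\item[(L1)] \cite{Ban} The lattice $\Lambda^*$ contains $m$ linearly independent vectors of norm at most $m/\lambda_1(\Lambda)$. For every $u\in\R^m$,
\[
\sum_{x\in\Lambda+u,\ \|x\|\ge\sqrt m}e^{-\pi\|x\|^2}\le2\cdot4^{-m}\sum_{x\in\Lambda}e^{-\pi\|x\|^2}.
\]
\item[(L2)] \cite{GN,MV} There is $K=K(c_0)$ such that, in lattices of rank at most $m$, a nonzero vector within a factor $m^K$ of the shortest can be found in time $2^{c_0m/2}m^{O(1)}$. A factor $2^m$ can be achieved in polynomial time.
\item[(L3)] \cite[Lemma 2.3]{BLPRS} Given a basis whose vectors have norm at most $r/\sqrt{\log(2m+4)}$, one can sample in polynomial time from the law on the lattice proportional to $e^{-\pi\|y\|^2/r^2}$.
\end{enumerate}

Let the target be $t=v+u$, with $v\in\Lambda$ and $\|u\|\le\lambda_1(\Lambda)/\sqrt m$. By (L2), we can try $O(m)$ values of $\lambda$ and keep the closest lattice vector found. We may therefore assume that $\lambda_1(\Lambda)/2\le\lambda\le\lambda_1(\Lambda)$. Put $q=m^{K+5}$ and $r=2\sqrt m/\lambda$, and choose a prime $N$ between $(6q)^{m/d}$ and $2(6q)^{m/d}$. If $C_3$ is large enough, then $\ep\le N^{-3}$.

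\medskip\noindent\emph{Step 1: reduction to $d$ unknown integers.}
Let $\Lambda'\subset\Lambda$ be the preimage of a uniformly random subspace of codimension $d$ in $\Lambda/N\Lambda\cong\F_N^m$. By a volume bound, $\Lambda$ has at most $(3q)^m$ nonzero vectors shorter than $q\lambda$. None of them lies in $N\Lambda$, so each belongs to $\Lambda'$ with probability at most $N^{-d}$. Hence $\lambda_1(\Lambda')\ge q\lambda$ with probability at least $1-2^{-m}$.

Apply (L2) to $\Lambda'^*$, project orthogonally to a primitive multiple of the vector found, and repeat. By (L1), every projected lattice has a nonzero vector of norm at most $m/(q\lambda)$. Lifting and size reduction yield a basis $b_1,\dots,b_m$ of $\Lambda'^*$ with
\[
\|b_j\|\le m^{K+2}/(q\lambda)=m^{-3}/\lambda,\qquad\text{and so}\qquad|\ip u{b_j}|\le m^{-3}.
\]
Reorder it so that $b_1,\dots,b_d$ give a basis of $\Lambda'^*/\Lambda^*\cong\F_N^d$.

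The integers $N\ip v{b_j}$, $j\le d$, determine the class of $v$ in $\Lambda/\Lambda'$. Given a representative $v_0$ of this class, we recover $v$ by rounding $\ip{t-v_0}{b_j}$ for all $j\le m$. Let $s_j$ be the integer nearest to $N\ip t{b_j}$, and let $\eta_j=N\ip v{b_j}-s_j$. It remains to find $\eta\in\Z^d$, which satisfies $\|\eta\|_1\le d(Nm^{-3}+1/2)\le N/4$.

\medskip\noindent\emph{Step 2: a noisy character.}
Sample $y\in\Lambda'^*$ using (L3). Let $a\in\F_N^d$ be the coordinates of $y$ modulo $\Lambda^*$, and set
\[
\phi=\ip ty-\ip sa/N\equiv\ip\eta a/N+\ip uy\pmod1 .
\]
For each coset $y_0+\Lambda^*$, Poisson summation gives
\[
\sum_{y\in y_0+\Lambda^*}e^{-\pi\|y\|^2/r^2}\ee(\ip uy)=r^m\det\Lambda\sum_{w\in\Lambda}e^{-\pi r^2\|w-u\|^2}\ee(\ip w{y_0}).
\]
All $w\ne0$ satisfy $r\|w-u\|\ge\sqrt m$. By (L1), the last sum equals $\beta_0+O(4^{-m})$, where $\beta_0=e^{-\pi r^2\|u\|^2}\ge e^{-16\pi}$. The same computation applies with $u=0$. Thus, up to an error $O(4^{-m})$, the vector $a$ is uniform and
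\begin{equation}\label{eq:char}
\E[\ee(\phi)\mid a]=\beta_0\,\ee(\ip\eta a/N).
\end{equation}
Here the error is measured by the total variation norm of the law of $a$ and of the complex measure $\E[\ee(\phi);a\in\cdot\,]$. The operations below do not increase it.

To examine a guess $g$ for $\eta_j$ modulo $N$, draw $\omega\in\F_N$ uniformly, add $\omega$ to $a_j$, and add $g\omega/N$ to $\phi$. Then \eqref{eq:char} still holds if the guess is correct, and it holds with $\beta_0$ replaced by $0$ otherwise.

\medskip\noindent\emph{Step 3: passage to Gaussian space.}
Let $w\in\R^d$ have independent coordinates with $\E\,\ee(zw_l)=(1-2|z|)_+$, and set $x=(a+w)/N$ modulo $\Z^d$. Comparing Fourier coefficients shows that $x$ is uniform on the torus and that
\[
\E[\ee(\phi)\mid x]=2\beta\,\ee(\ip\eta x).
\]
Here $\beta=0$ for a wrong guess. For the correct guess, $\beta=\frac12\beta_0\prod_l(1-2|\eta_l|/N)\in[\beta_0/4,1/2]$.

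Draw $X$ from the standard Gaussian conditioned on $\sqrt m\,X\equiv x$ modulo $\Z^d$. The reduction of $\mathcal N(0,mI_d)$ modulo $\Z^d$ has density $1+O(de^{-2\pi^2m})$, so $X$ has density $\varphi$ up to a further error $O(4^{-m})$. Finally, draw a sign $Y$ with conditional mean $\frac12\sin(2\pi\phi+\pi\sqrt m\,X_1)$. Then
\[
\E[Y\mid X]=\beta\sin\ip\xi X,\qquad\xi=2\pi\sqrt m\,\big(\eta+(\tfrac12,0,\dots,0)\big),
\]
and $YX$ has density \eqref{eq:hard}. Moreover, $1\le\|\xi\|\le N^2$.

We have produced independent observations $YX/3$, each within $O(4^{-m})$ in total variation of $\mu_{\xi,\beta}$. Their digits can be generated to the required precision in time polynomial in $T$ and $m$. For the correct guess, $\beta/\|\xi\|\ge27\ep$ when $m$ is large. Since $T\le2^m$, the given algorithm decides whether the guess is correct with probability at least $0.65$. Taking majorities over $O(\log(dN))$ runs for each of the $dN$ guesses determines $\eta$ with probability at least $0.9$. As $N\le1/\ep$, the running time is as claimed. \qed

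\subsection{Proof of Corollary~\ref{cor:phase}}

Since $\log n\ge\log^2d$, the first bound in Theorem~\ref{thm:upper} gives $\log(1/\ep^*)\ge c\log\log n$. If $\log n\ge Cd$, the second gives $\log(1/\ep^*)\ge c\,d^{-1}\log d\,\log n$. If $\log n<Cd$, then $d^{-1}\log d\,\log n=O(\log\log n)$. This proves one inequality.

For the other, suppose that accuracy $\ep$ is attained on spiked pairs in time $n$, where $\log(1/\ep)=K(\log\log n+d^{-1}\log d\,\log n)$. Let $C$ be the constant of Theorem~\ref{thm:lattice}. If $\ep\le d^{-C}$, then $\log h=O_b(\log d)$ for large $d$, and that theorem gives $\log n\ge c_bK\log n$.

If $\ep>d^{-C}$, put $d'=\lfloor\ep^{-1/C}\rfloor\le d$. Appending independent Gaussian coordinates maps the measures \eqref{eq:hard} in dimension $d'$ to measures of the same form in dimension $d$. The proof of Theorem~\ref{thm:lattice} in dimension $d'$ then gives $\log n\ge cd'\ge c(\log n)^{K/C}$. In both cases we reach a contradiction once $K$ is a large enough constant. \qed

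\section{An additional lemma}

\begin{lemma}\label{lem:fourier}
Let $\ep$ be small, and let $H_+,H_-$ be random vectors in $\R^k$ such that the laws of $\ep H_\pm$ belong to $\cG_k$. If their characteristic functions differ by at most $2\ep^{4k+4p}$ on the ball of radius $\ep^{-1}\log(1/\ep)$, then their laws are within $C\ep$ in $W_p$.
\end{lemma}

\begin{proof}
Adding independent $\mathcal N(0,\ep^2I_k)$ noise moves each law by at most $C\ep$ in $W_p$. By Fourier inversion, the resulting densities satisfy
\[
\|f_+-f_-\|_\infty\le C\ep^{-k}\big(\ep^{4k+4p}+e^{-\log^2(1/\ep)/4}\big)\le C\ep^{3k+4p}.
\]
By \cite[Theorem 6.15]{Vil}, $W_p^p(f_+,f_-)\le2^{p-1}\int\|x\|^p|f_+-f_-|$. The ball of radius $\ep^{-2}$ contributes at most $C\ep^{k+2p}$ to this integral. Its complement contributes at most $C\ep^p$, by the subgaussian tail bound.
\end{proof}

\end{document}
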